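\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{rmq}{Remark}[section]
\newcommand{\Db}{\overline D}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\mr}{\mu_{\rm rad}}

\title{\bf\large Optimal speed of uniform convergence of the cell density, without symmetry and up to the critical mass, in a Patlak-Keller-Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\footnotesize
We study the parabolic-elliptic Patlak-Keller-Segel system with sensitivity $\rho^{2/N}$ in a ball of $\R^N$, $N\geq2$. A. Montaru proved that radial solutions of subcritical mass converge uniformly at an exponential speed. He expected that his rate was not optimal, and asked what happens at the critical mass when $N\geq3$. We answer both questions and remove the symmetry assumption. For subcritical mass, the optimal rate is the spectral gap of the linearized operator, and every nonstationary solution approaches equilibrium along an eigenfunction. For critical mass, every solution converges uniformly to a radial steady state. Either it does so at least at the rate of the spectral gap, which is again optimal, or the limit is the steady state whose support is exactly the ball and the speed is exactly $t^{-(N-2)/N}$, with an explicit universal profile. Both cases occur.
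\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Origin of the problem}

Let $D$ be the open unit ball of $\R^N$, $N\geq2$, and $\sigma_N=|\partial D|$. We consider the large time behaviour of the chemotaxis system
\[
(PKS_q)\qquad
\begin{cases}
\rho_t=\Delta\rho-\nabla\cdot(\rho^q\nabla c),\qquad -\Delta c=\rho&\text{in }D,\\
\partial_\nu\rho-\rho^q\partial_\nu c=0,\qquad c=0&\text{on }\partial D,
\end{cases}
\qquad \boxed{q=\frac2N}\,.
\]
Here $\rho\geq0$ is the density of cells and $c$ the concentration of the chemical. The mass $m=\int_D\rho$ is conserved. We write $c=G\rho$, and $r=|y|$ for $y\in\R^N$.

For radial solutions, the substitution $\rho(t,y)=N^Nu_x(N^2t,r^N)$ leads to
\begin{equation}\label{pde}
u_t=x^{2-q}u_{xx}+u\,u_x^q,\qquad u(t,0)=0,\quad u(t,1)=\frac{m}{\sigma_NN^{N-1}},\quad u_x\geq0 .
\end{equation}
This problem was studied by A. Montaru in \cite{M1,M2,M3}, for continuous nondecreasing data $u_0$ that are differentiable at $0$. (In those papers the letters $m,M$ refer to $u(t,1)$.) We first describe the radial steady states.

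\subsubsection{Case of dimension $N\geq3$}
Set
\[
p=\frac1{1-q}=\frac N{N-2}\in(1,3],\qquad \beta(s)=(s_+/p)^p .
\]
Let $\Theta$ be the radially decreasing solution of the Lane-Emden equation $-\Delta\Theta=\beta(\Theta)$ in $\R^N$ that vanishes at $r=1$. For $b>0$ put
\[
\Theta_b(y)=b^{N-2}\Theta(by),\qquad R=\beta(\Theta),\qquad \boxed{R_b=\beta(\Theta_b)=b^NR(b\,\cdot)}\,,\qquad M=\int_{\R^N}R .
\]
The nonzero radial steady states are the restrictions of the $R_b$ to $D$. Their mass $m(b)=\int_DR_b$ increases from $0$ to $M$ on $(0,1]$ and equals $M$ for $b\geq1$. For $b\geq1$, the support of $R_b$ is the ball of radius $1/b$. The corresponding steady states of \eqref{pde} are denoted by $U_a$ in \cite{M2,M3}, where $a=Ab^N$. By \cite{M2}, radial solutions converge to some $R_b$ if $m\leq M$ and blow up if $m>M$.

\subsubsection{Case of dimension $N=2$}
We set $\beta=\exp$, $R=8(1+r^2)^{-2}$, $R_b=b^2R(b\,\cdot)$, $\Theta_b=\log R_b$ and $M=8\pi$. Now $m(b)$ increases from $0$ to $M$ on $(0,\infty)$. Radial solutions of mass $M$ blow up in infinite time: see P. Biler, G. Karch, P. Lauren\c cot and T. Nadzieja \cite{BKLN}, and N. Kavallaris and P. Souplet \cite{KS}.

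In every dimension we have
\[
\beta'=\beta^q,\qquad -\Delta\Theta_b=R_b,\qquad \nabla R_b=R_b^q\nabla\Theta_b .
\]

\subsubsection{Known speeds of convergence}
For $N=2$ and $m<M$, exponential convergence of $u$ in Lebesgue norms was obtained in \cite{BKLN}. The closest result to ours is \cite[Theorem 1.1]{M3}. It states that, for $N\geq2$ and $0<m<M$,
\begin{equation}\label{old}
\|u(t)-U_a\|_{C^1([0,1])}\leq C\exp\big(-\lambda\,U_a'(1)^q\,t\big)\qquad\text{for }t\geq1,\ 0<\lambda<\lambda_1-1,
\end{equation}
where $\lambda_1>1$ is the best constant in $\int_0^1h'^2/U_a'^q\geq\lambda_1\int_0^1h^2/x^{2-q}$ on $H^1_0(0,1)$. In \cite[Section 1.3]{M3} this rate is conjectured not to be optimal, and it is asked whether the exponential speed survives at $U_A$ when $N\geq3$. We know of no later improvement of \eqref{old}.

For the classical system in the whole plane, optimal rates in self-similar variables are due to J. Campos and J. Dolbeault \cite{CD} and to G. Ega\~na and S. Mischler \cite{EM}. Alternatives between fast and slow convergence for other equations appear in the works of B. Choi, R. McCann and C. Seis \cite{CMS} and of B. Choi and P.-K. Hung \cite{CH}.

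\subsection{Main results}

We assume only that
\begin{equation}\label{H}
\boxed{\rho_0\in L^\infty(D),\qquad\rho_0\geq0,\qquad m=\int_D\rho_0>0}\,.
\end{equation}
A \emph{solution} is a maximal weak solution in the sense of Definition \ref{def}. At least one exists. Uniqueness is neither claimed nor needed, since the results hold for every solution.

Linearization at $R_b$ leads to the eigenvalue problem
\begin{equation}\label{eig}
-\nabla\cdot\big(R_b^q\,\nabla(R_b^{-q}\varphi-G\varphi)\big)=\mu\varphi\quad\text{in }D\cap\{R_b>0\},\qquad\int\varphi=0,
\end{equation}
with no flux at the boundary. Its precise meaning is given in Proposition \ref{hardy}. Let $\mu_1(b)$ be its least positive eigenvalue, and $\mr(b)$ the least positive eigenvalue with a radial eigenfunction.

\begin{thm}\label{T1}
Assume \eqref{H}, $N\geq2$ and $m<M$. Let $b$ be given by $m(b)=m$. Then every solution is global and satisfies
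\begin{equation}\label{rate}
\|\rho(t)-R_b\|_{L^\infty(D)}\leq Ce^{-\mu_1(b)t}\qquad\text{for all }t\geq0,
\end{equation}
where $C$ depends on the solution. If $\rho_0\neq R_b$, there are an eigenvalue $\mu>0$ of \eqref{eig} and an associated eigenfunction $\varphi\neq0$ such that
\begin{equation}\label{exact}
e^{\mu t}\big(\rho(t)-R_b\big)\underset{t\to\infty}\longrightarrow\varphi\quad\text{in }C(\Db).
\end{equation}
\end{thm}

\begin{thm}\label{T2}
Assume \eqref{H}, $N\geq3$ and $m=M$. Then every solution is global and converges uniformly to $R_b$ for some $b\geq1$. Exactly one of the following holds.
\begin{itemize}
\item[i)] Estimate \eqref{rate} holds. More precisely, either \eqref{exact} holds for some eigenvalue $\mu>0$ and eigenfunction $\varphi\ne0$, or the convergence is faster than every exponential.
\item[ii)] $b=1$ and
\[
\boxed{t^{\frac{N-2}N}\big(\rho(t)-R\big)\underset{t\to\infty}\longrightarrow-K_N\,(NR+y\cdot\nabla R)\quad\text{in }C(\Db)}
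\]
where
\[
K_N=\frac{N\sigma_N}{(N-2)M}\left(\frac{2N-2}{NM}\int_D|y|^2R^{2-\frac2N}\right)^{\frac{N-2}N}.
\]
\end{itemize}
\end{thm}

For a radial solution $\varphi$ is radial, so \eqref{rate} improves to the rate $\mr(b)$. All these speeds are attained.

\begin{thm}\label{T3}\quad
\begin{itemize}
\item[i)] For all $N\geq2$ and $b>0$, some solution satisfies \eqref{exact} with $\mu=\mu_1(b)$, and some radial solution satisfies it with $\mu=\mr(b)$.
\item[ii)] Let $N\geq3$ and $m=M$. Let $\rho$ be given by the solution of \eqref{pde} with $u_0\leq U_A$, $u_0\neq U_A$. Then case ii) of Theorem \ref{T2} occurs. This applies in particular to the constant initial density.
\end{itemize}
\end{thm}

\begin{rmq}\rm
The comparison with \eqref{old} is as follows. In the time scale of \eqref{pde}, the optimal rate in $C^1([0,1])$ is
\[
\frac{\mr(b)}{N^2}=\min_{h\in H^1_0\setminus\{0\}}\frac{\int_0^1\big(h'^2/U_a'^q-h^2/x^{2-q}\big)}{\int_0^1h^2/(x^{2-q}U_a'^q)}>(\lambda_1-1)\,U_a'(1)^q\qquad(m<M).
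\]
The equality follows from \eqref{radial} below with $x=r^N$. The inequality is strict because $U_a'$ is strictly decreasing.
\end{rmq}

\begin{rmq}\rm
For $m=M$ we do not know whether a nonstationary solution can converge faster than every exponential.
\end{rmq}

\subsection{A Hardy type inequality and the linearized problem}

Fix $b>0$. We call \emph{critical} the case $N\geq3$, $b\geq1$, and \emph{subcritical} all other cases. Let $\omega=R_b^q$, and let $B=D\cap\{\omega>0\}$, a ball of radius $r_*\le1$. Define
\[
\boxed{X=\Big\{f\in L^2(B,\omega^{-1}dy):\int f=0\Big\},\qquad Q(f)=\int_B\frac{f^2}\omega-\int fGf}\,,
\]
where $f$ is extended by $0$ to $D$. Let $H$ be the space of $\psi\in H^1_{\rm loc}(B)$ with $\int_B\omega(\psi^2+|\nabla\psi|^2)<\infty$. For $f\in X$, define $\psi_f\in H$, up to a constant, and $\|f\|_*$ by
\[
\int_B\omega\nabla\psi_f\cdot\nabla\zeta=\int_Bf\zeta\quad\text{for all }\zeta\in H,\qquad\|f\|_*^2=\int_B\omega|\nabla\psi_f|^2 .
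\]

\begin{propo}\label{hardy}
The form $Q$ has a complete system of eigenfunctions $\varphi_j\in X$ relative to $\|\cdot\|_*$. In the subcritical case the eigenvalues are $0<\mu_1\leq\mu_2\leq\dots\to\infty$. In the critical case there is in addition the simple eigenvalue $\mu_0=0$, with eigenfunction $\varphi_0=\partial_bR_b$. In particular
\[
Q(f)\geq\mu_1\|f\|_*^2
\]
for all $f\in X$, provided in the critical case that $f$ is $*$-orthogonal to $\varphi_0$.
\end{propo}

\subsection{Heuristics}

Formally, $(PKS_q)$ is a gradient flow. At $R_b$ its metric is $\|\cdot\|_*$ and the Hessian of its energy is $Q$, which suggests the rate $\mu_1$. If $m=M$ and $\rho$ is close to $R_b$ with $b$ slightly less than $1$, there is an excess of mass $M-m(b)$ of order $(1-b)^{p+1}$. It pushes $b$ upward at a proportional speed, and so $1-b$ behaves like $t^{-1/p}$.

The difficulty is that $\rho^q$ is not differentiable where $R_b$ vanishes. We therefore measure the distance to $R_b$ by
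\[
\boxed{d_b(\rho)=\inf\big\{\ep\geq0:\ \beta(\Theta_b-\ep)\leq\rho\leq\beta(\Theta_b+\ep)\text{ in }D\big\}}\,,
\]
which is analogous to flatness in free boundary problems. Barriers of the form $\beta(c+\cdots)$ show that $d_b$ is controlled by finitely many modes. These modes obey the linearized equation up to an error of order $d_b^{3/2}$.

\medskip
\textbf{Outline of the rest of the paper.} Section 2 states the preliminary results, whose proofs are in the appendix. Section 3 proves Proposition \ref{hardy}. Section 4 contains the estimates near a steady state, and Section 5 the proofs of the theorems.

\section{Preliminary results}

\subsection{Solutions, regularity and comparison}

\begin{Def}\label{def}
A weak solution on $[0,T)$ is a function $\rho\geq0$ that belongs to $L^\infty((0,T')\times D)\cap L^2(0,T';H^1(D))\cap C([0,T'];L^2(D))$ for all $T'<T$, and satisfies $\rho(0)=\rho_0$ and
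\[
\frac d{dt}\int_D\rho\psi=-\int_DJ\cdot\nabla\psi\quad\text{for all }\psi\in H^1(D),\qquad J=\nabla\rho-\rho^q\nabla G\rho .
\]
\end{Def}

The solutions of \eqref{pde} give weak solutions from any positive time on, by the regularity recalled in \cite[Section 5]{M3}.

We use the bound $|\nabla G(x,y)|\leq C|x-y|^{1-N}$ for the Green function, and the classical H\"older estimate \cite[Chapter VI]{Li} in the following form. Let $y_0\in\Db$, $\ell\leq1$ and $P_\ell=(t_0-\ell^2,t_0]\times(B(y_0,\ell)\cap D)$. If $w_t=\nabla\cdot(\nabla w-F)$ weakly in $P_\ell$, with no flux on $\partial D$, then the parabolic H\"older seminorm of $w$ satisfies
\begin{equation}\label{holder}
[w]_{\alpha,P_{\ell/2}}\leq C\ell^{-\alpha}\big(\|w\|_{L^\infty(P_\ell)}+\ell\|F\|_{L^\infty(P_\ell)}\big),
\end{equation}
with $\alpha,C>0$ depending only on $N$. Hence $\rho$ and $\nabla c$ are locally H\"older continuous on $(0,T)\times\Db$. By interior Schauder estimates, $\nabla\rho$ is continuous on $(0,T)\times D$.

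For $h>0$, let $(P_h)$ be the system in which $\rho^q$ is replaced by $(\rho_++h)^q-h^q$. Let $(P_0)$ be $(PKS_q)$.

\begin{lem}\label{exist}
Under \eqref{H} there is a maximal solution, and any maximal solution with $T<\infty$ is unbounded. For $h>0$, the solution of $(P_h)$ is unique and depends continuously on $\rho_0\in L^\infty$.

Let $h_i\geq0$, $h_i\to0$, and let $\rho^i$ be maximal solutions of $(P_{h_i})$ whose data converge to $\rho_0$ in $L^\infty$. If all solutions starting from $\rho_0$ are global, then a subsequence of $\rho^i$ converges to one of them, locally uniformly on $(0,\infty)\times\Db$.
\end{lem}

The system has no comparison principle, but its first equation has one when $c$ is regarded as given.

\begin{lem}\label{comp}
Let $\rho$ be a solution and $c=G\rho$. Let $\Omega$ be $D$ or an annulus $\{r_0<r<1\}$. Let $\Xi$ be Lipschitz on $[t_1,t_2]\times\overline\Omega$, with $\nabla\Xi$ continuous and $\Delta\Xi$ bounded. If $N\geq3$, assume that $\partial_r\Xi<0$ on $\{\Xi=0\}$. Fix a sign $\pm$ and suppose that
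\begin{equation}\label{super}
\pm\Big[\beta'(\Xi)\big(\Xi_t-\Delta(\Xi-c)\big)-\beta''(\Xi)\nabla\Xi\cdot\nabla(\Xi-c)\Big]\geq0\quad\text{a.e. in }\{\beta(\Xi)>0\},
\end{equation}
and that $\pm\partial_\nu(\Xi-c)\geq0$ on $\partial D$. If $\pm(\beta(\Xi)-\rho)\geq0$ at $t=t_1$ and on $\partial\Omega\setminus\partial D$, then this inequality holds on $[t_1,t_2]\times\Omega$.
\end{lem}

\subsection{Global existence and approach to the steady states}

\begin{propo}\label{approach}
Assume \eqref{H}, and either $m<M$, or $m=M$ and $N\geq3$. Then every solution is global. Moreover, there are $b>0$ with $m(b)=m$ and times $t_i\to\infty$ such that $d_b(\rho(t_i))\to0$.
\end{propo}

For $N=2$, global existence below $8\pi$ is classical; see the book of T. Suzuki \cite{Su}.

\section{A Hardy type inequality}

\begin{proof}[Proof of Proposition \ref{hardy}]
\textbf{First step: the spectrum is discrete.} The embedding $H\subset L^2(B,\omega\,dy)$ is compact. Indeed, $\omega$ is radially decreasing, so integration along rays gives $\int_{|y|=r}\omega\psi^2\leq C\|\psi\|_H^2$ for $r_*/2\leq r<r_*$. A thin boundary shell therefore contributes little, and Rellich's theorem applies inside.

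It follows that the weighted Poincar\'e inequality holds, that $\psi_f$ is well defined, and by duality that $\|\cdot\|_*$ is a compact norm on $X$. The form $\int fGf$ is also compact on $X$. Hence $Q+C\|\cdot\|_*^2$ is coercive on $X$ for large $C$, and the spectral theorem applies. Both forms are rotation invariant, so we can take each $\varphi_j$ to be a radial function times a spherical harmonic.

\textbf{Second step: radial functions.} We use the factorization method of P.R. Beesack \cite{Be}, as is done in \cite{M3}. Let $f\in X$ be radial and $h(r)=\int_0^rf(s)s^{N-1}ds$. Then
\begin{equation}\label{radial}
Q(f)=\sigma_N\int_0^{r_*}\Big(\frac{h'^2}\omega-h^2\Big)\frac{dr}{r^{N-1}},\qquad\|f\|_*^2=\sigma_N\int_0^{r_*}\frac{h^2}{\omega}\frac{dr}{r^{N-1}} .
\end{equation}
The function $w=r^NR_b$ is positive on $(0,r_*)$. It satisfies $w'/(\omega r^{N-1})=b\,\partial_b\Theta_b$ and $(b\,\partial_b\Theta_b)'=-w/r^{N-1}$. Therefore
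\[
Q(f)\geq\sigma_N\int_0^{r_*}\frac{w^2}{\omega r^{N-1}}\Big|\Big(\frac hw\Big)'\Big|^2dr .
\]
This is an identity if $f$ has compact support in $\{0<r<r_*\}$, and the general case follows by density and Fatou's lemma.

So $Q(f)\geq0$, and $Q(f)=0$ forces $h$ to be a multiple of $w$, that is, $f$ to be a multiple of $\partial_bR_b$. This function belongs to $X$ only in the critical case. It then lies in the kernel, because $\varphi_0/\omega-G\varphi_0$ is the constant
\[
\kappa_0=\partial_b\Theta_b(1).
\]

\textbf{Third step: functions with zero spherical means.} Let $f\neq0$ be such a function and $v=Gf$. Then
\[
Q(f)=\int_B\frac{(f-\omega v)^2}\omega+\int_D\big(|\nabla v|^2-\omega v^2\big).
\]
The function $\tilde w=-\Theta_b'$ is positive on $(0,1]$ and solves $-\Delta\tilde w+(N-1)r^{-2}\tilde w=\omega\tilde w$. The nonzero eigenvalues of the sphere are at least $N-1$. Hence the same factorization bounds the last integral from below by $\int_D\tilde w^2|\partial_r(v/\tilde w)|^2$. This is positive, since $v\neq0$, $v=0$ on $\partial D$ and $\tilde w(1)>0$.
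\end{proof}

We choose the $\varphi_j$ to be $*$-orthogonal, with $\|\varphi_j\|_*=1$ for $j\geq1$, and we write $\psi_j=\psi_{\varphi_j}$. Then $\int\varphi_i\psi_j=0$ for $i\neq j$, and
\begin{equation}\label{EL}
\varphi_j=\omega\,(G\varphi_j+\mu_j\psi_j+\kappa_j)
\end{equation}
for some constants $\kappa_j$. For $j\geq1$ we add a constant to $\psi_j$ so that $\kappa_j=0$. By completeness, a function $f\in X$ with $\int f\psi_j=0$ for all $j$ is zero.

In the critical case we put $I=\int\varphi_0\psi_0>0$. For $b=1$ we have $\varphi_0=\nabla\cdot(yR)$, and so
\begin{equation}\label{b1}
\nabla\psi_0=-yR^{1-q},\qquad I=\int_D|y|^2R^{2-q},\qquad\kappa_0=\Theta'(1)=-\frac M{\sigma_N}.
\end{equation}

\begin{lem}\label{reg}
Extend $\psi_j$ to $D$ as a constant along each ray for $r\geq r_*$. Then $\psi_j\in C^{1,1}(\Db)$ and $|\partial_r\psi_j|\leq C_j(r_*-r)_+$.
\end{lem}

\begin{proof}
By \eqref{EL} and elliptic regularity, $\psi_j$ is smooth in $B$. In the subcritical case it is smooth on $\Db$ and satisfies the Neumann condition.

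In the critical case, $\omega$ is comparable to $(r_*-r)^{p-1}$. Test functions in $H$ need not vanish on $\partial B$, so the radial profile $\psi$ of $\psi_j$ satisfies, near $r_*$,
\[
\omega r^{N-1}\psi'(r)=\int_r^{r_*}\omega s^{N-1}v\,ds\qquad\text{with }|v|\leq C(1+|\psi|).
\]
Here we used that the profile of $G\varphi_j\in H^2(D)$ is bounded near $r_*$. The Cauchy-Schwarz inequality gives $|\psi'|\leq C(r_*-r)^{1-p/2}$, which is integrable since $p\leq3$. So $\psi$ and $v$ are bounded. The same formula then shows that $|\psi'|\leq C(r_*-r)$ and that $\psi''$ is bounded.
\end{proof}

\section{Estimates near a steady state}

Fix $b_*>0$ and $m=m(b_*)$. The objects $\omega,r_*,\varphi_j,\psi_j,\mu_j$ now refer to $b_*$. In the critical case, $b$ is a parameter close to $b_*$. \emph{In the subcritical case we always take $b=b_*$ and omit the index $j=0$.}

Let $\rho$ be a solution of mass $m$ that is continuous on $[0,\infty)\times\Db$. We set
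\[
f=\rho-R_b,\qquad z_j(t)=\int_Df(t)\psi_j,\qquad g(b)=\int_Df=m-m(b)\geq0,
\]
\[
\ep=d_b(\rho(0)),\qquad \xi=\ep+|b-b_*| .
\]
Throughout this section $\xi$ is small, and the constants do not depend on $\rho$ or $b$. Note that $\Theta_b+Gf-c$ is constant in $(t,y)$. Also,
\[
\|\rho-R_b\|_\infty\leq Cd_b(\rho)\ \text{ if }d_b(\rho)\le1,\qquad|d_b(\rho)-d_{b'}(\rho)|\leq C|b-b'| .
\]

For $|s|+|b-b_*|$ small we have
\begin{equation}\label{kato}
\sup_{x\in D}\int_D\beta''(\Theta_b(y)+s)\,|x-y|^{1-N}dy\leq C .
\end{equation}
In the subcritical case this is obvious. In the critical case, $r\mapsto\beta''(\Theta_b(r)+s)$ is bounded in $L^k(0,1)$ for some $k>1$, because $p-2>-1$ and $\Theta_{b_*}'(r_*)<0$. Since $\int_{|y|=r}|x-y|^{1-N}\leq C\big(1+\big|\log|r-|x||\big|\big)$, H\"older's inequality gives \eqref{kato}. In particular,
\begin{equation}\label{L1}
\|\rho^q-R_b^q\|_1\leq Cd_b(\rho)\ \text{ if $d_b(\rho)$ is small},\qquad\|R_b^q-\omega\|_1\leq C|b-b_*| .
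\end{equation}

\begin{lem}\label{growth}
On $[0,1]$ we have $d_b(\rho(t))\leq C\ep$ and $\|c_t\|_\infty\leq C\ep$.
\end{lem}

\begin{proof}
We have $f_t=\nabla\cdot(\nabla f-F)$ with no flux on $\partial D$, where
\[
F=(\rho^q-R_b^q)\nabla\Theta_b+\rho^q\nabla Gf .
\]
Testing with $G\zeta$, for smooth $\zeta$, gives
\[
\frac d{dt}\int c\,\zeta=-\int f\zeta-\int_{\partial D}f\,\partial_\nu G\zeta+\int F\cdot\nabla G\zeta .
\]
Since $\|\partial_\nu G\zeta\|_{L^1(\partial D)}\leq\|\zeta\|_1$, the function $c$ is Lipschitz in time and
\[
\|c_t\|_\infty\leq2\|f\|_\infty+C\sup_x\int_D|F(y)|\,|x-y|^{1-N}dy .
\]
With $d=d_b(\rho(t))$ we have $|\rho^q-R_b^q|\leq\int_{-d}^d\beta''(\Theta_b+s)\,ds$. So \eqref{kato} gives $\|c_t\|_\infty\leq Cd$ whenever $d$ is small.

Now set
\[
a(t)=\ep+\|Gf(0)\|_\infty+\int_0^t\|c_t\|_\infty,\qquad\Xi^\pm=\Theta_b+Gf\pm a(t).
\]
Then $\nabla(\Xi^\pm-c)=0$ and $\pm\Xi_t^\pm\geq0$. Lemma \ref{comp} applies as long as the continuous function $a(t)+\|f(t)\|_\infty$ stays below a fixed small constant. It yields
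\[
d_b(\rho(t))\leq a(t)+\|Gf(t)\|_\infty\leq2a(t).
\]
Hence $a'\leq Ca$, and $a+\|f\|_\infty\leq C\ep e^{Ct}$. For small $\ep$, the smallness condition therefore persists on $[0,1]$.
\end{proof}

\begin{lem}\label{modes}
For each $j$ and for $t\in[0,1]$,
\[
|z_j'+\mu_jz_j+\kappa_j\,g(b)|\leq C_j\,\ep\,\xi^{1/2}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{reg},
\[
z_j'=\int f\Delta\psi_j+\int(\rho^q-R_b^q)\,\Theta_b'\,\partial_r\psi_j+\int\rho^q\nabla Gf\cdot\nabla\psi_j .
\]
By \eqref{L1} and Lemma \ref{growth}, the last term equals
\[
\int\omega\nabla Gf\cdot\nabla\psi_j+O(\ep\xi)=\int fG\varphi_j+O(\ep\xi).
\]

Consider the first two terms in the critical case. Let $B'=\{r<r_*-\xi^{1/2}\}$. Since $f=0$ for $r>r_*+C\xi$, we have $\int_{D\setminus B'}|f|\leq C\ep\xi^{1/2}$. We also have $|\partial_r\psi_j|\leq C\xi^{1/2}$ outside $B'$. By \eqref{L1}, the set $D\setminus B'$ thus contributes $O(\ep\xi^{1/2})$.

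In $B'$ we have $\Theta_{b_*}\geq\xi^{1/2}/C$, and both $p\rho^{1-q}$ and $pR_b^{1-q}$ equal $\Theta_{b_*}+O(\xi)$. The mean value theorem gives
\[
\rho^q-R_b^q=\frac{p-1}{\Theta_{b_*}}\big(1+O(\xi^{1/2})\big)f .
\]
Moreover $|\partial_r\psi_j|\leq C\Theta_{b_*}$, $\Theta_b'=\Theta_{b_*}'+O(\xi)$ and $(p-1)\Theta_{b_*}'/\Theta_{b_*}=\omega'/\omega$. Up to $O(\ep\xi^{1/2})$, the first two terms therefore add up to
\[
\int_{B'}\frac f\omega\,\nabla\cdot(\omega\nabla\psi_j)=-\int_{B'}f\,(G\varphi_j+\mu_j\psi_j+\kappa_j).
\]
Replacing $B'$ by $D$ costs $O(\ep\xi^{1/2})$, and the result follows. In the subcritical case, take $B'=D$ and use $\rho^q-R_b^q=qR_b^{q-1}f+O(\ep^2)$.
\end{proof}

\begin{lem}\label{compact}
Let $\rho^n$ be solutions as above, with $d_{b_n}(\rho^n(0))\leq\ep_n$, $0<\ep_n\to0$ and $b_n\to b_*$. Then a subsequence of $(\rho^n-R_{b_n})/\ep_n$ converges uniformly on $[\frac12,1]\times\Db$, and the limit is bounded in absolute value by $C\omega$.
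\end{lem}

\begin{proof}
By Lemma \ref{growth}, these functions are bounded by $C\beta'(\Theta_{b_n}+C\ep_n)$, which converges uniformly to $C\omega$. On each compact subset of $\Db\cap\{\omega>0\}$ we have $F=O(\ep_n)$, so \eqref{holder} gives equicontinuity there. Ascoli's theorem concludes the proof.
\end{proof}

The next lemma reduces the problem to finitely many modes.

\begin{lem}\label{smooth}
For every $\vartheta>0$ there is an integer $n$ such that, if $\xi\leq1/n$,
\[
d_b(\rho(1))\leq\vartheta\ep+n\Big(g(b)+\sum_{j\leq n}|z_j(0)|\Big).
\]
\end{lem}

\begin{proof}
Suppose that there is a counterexample for each $n$. We omit the index $n$ and let $n\to\infty$. By Lemma \ref{growth}, $\ep>0$, and $g(b)$ and each $z_j(0)$ are $o(\ep)$. By Lemma \ref{modes}, each $z_j$ is $o(\ep)$ on $[0,1]$. Any limit given by Lemma \ref{compact} therefore lies in $X$ at each time and annihilates all the $\psi_j$. So it vanishes, and
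\begin{equation}\label{small}
\sup_{[1/2,1]}\|f(t)\|_\infty=o(\ep).
\end{equation}
In the subcritical case this gives $d_b(\rho(1))=o(\ep)$, a contradiction.

In the critical case, let $\sigma>0$ be small and set
\[
r_0=r_*-\sigma,\qquad\chi(r)=2-e^{-(r-r_0)/\sigma},\qquad\Lambda=(2e\sigma)^{-2}.
\]
Then $1\leq\chi\leq2$ and $\chi'>0$ for $r\geq r_0$, and $-\Delta\chi\geq\Lambda\chi$ for $r_0\leq r\leq r_*+\sigma$. Choose $C_0$, independent of $\sigma$ and $n$, such that $d_b(\rho(t))+\|Gf\|_\infty+\|c_t\|_\infty\leq C_0\ep$ on $[0,1]$. On $[\frac12,1]\times\{r_0\leq r\leq1\}$, consider
\[
\Xi^\pm=\Theta_b+Gf\pm a(t)\chi(r),\qquad a(t)=C_0\ep\big(e^{-\Lambda(t-1/2)}+\Lambda^{-1}\big).
\]
For $n$ large we have $\partial_r\Xi^\pm<0$, and $\Xi^\pm<0$ for $r\geq r_*+\sigma$. The left side of \eqref{super} is
\[
\beta'(\Xi^\pm)\big(\pm c_t+a'\chi-a\Delta\chi\big)-\beta''(\Xi^\pm)\,a\,\chi'\,\partial_r\Xi^\pm .
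\]
It is nonnegative, because $a'+\Lambda a=C_0\ep\geq|c_t|$. The condition on $\partial D$ holds since $\chi'>0$. The ordering holds at $t=\frac12$ by the choice of $C_0$. It holds on $r=r_0$ for large $n$ by \eqref{small}, since $\omega(r_0)>0$.

Lemma \ref{comp} gives $\beta(\Xi^-)\leq\rho\leq\beta(\Xi^+)$ for $r\geq r_0$. Using \eqref{small} for $r\leq r_0$, we obtain
\[
d_b(\rho(1))\leq2C_0\big(e^{-\Lambda/2}+\Lambda^{-1}\big)\ep+o(\ep).
\]
If $\sigma$ was chosen small enough, this is less than $\vartheta\ep$ for large $n$, a contradiction.
\end{proof}

\section{Convergence with optimal speed in $C(\Db)$}

We keep the conventions of Section 4, and we fix $\lambda',\lambda$ with
\[
e^{-\mu_1}<\lambda'<\lambda<e^{-2\mu_1/3}.
\]

\subsection{The alternative between fast and slow convergence}

The proof below uses an invariant cone, in the spirit of the lemma of F. Merle and H. Zaag \cite{MZ}.

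\begin{lem}\label{dich}
If $d_{b_*}(\rho(0))$ is small enough, then either $d_b(\rho(t))=O(\lambda^t)$ for some $b$ with $m(b)=m$, or $N\geq3$, $b_*=1$ and the conclusion ii) of Theorem \ref{T2} holds.
\end{lem}

\begin{proof}
\textbf{First step: a recursion.} In the critical case, \eqref{L1} and $\partial_bR_b=R_b^q\partial_b\Theta_b$ give
\begin{equation}\label{der}
\frac d{db}\int_DR_b\psi_j=I\delta_{j0}+O(|b-b_*|).
\end{equation}
So, for an integer $k$ such that $\rho(k)$ is close to $R_{b_*}$, there is a unique $b_k$ near $b_*$ with
\[
\int_D(\rho(k)-R_{b_k})\psi_0=0 .
\]
In the subcritical case we set $b_k=b_*$. Let
\[
\ep_k=d_{b_k}(\rho(k)),\quad\xi_k=\ep_k+|b_k-b_*|,\quad g_k=g(b_k),\quad S_k=\sum_{j=1}^n\Big|\int_D(\rho(k)-R_{b_k})\psi_j\Big|,
\]
where $n$ is given by Lemma \ref{smooth} for $\vartheta=e^{-\mu_1}$. Then $\xi_k$ is comparable to $d_{b_*}(\rho(k))$, and $g_k+S_k\leq C\ep_k$.

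Suppose that $\xi_k$ is small. We apply Section 4 on $[k,k+1]$ with $b=b_k$, and then pass from $b_k$ to $b_{k+1}$ by \eqref{der}. In the critical case this gives
\begin{equation}\label{bk}
b_{k+1}-b_k=-\frac{\kappa_0}I\,g_k+O(\ep_k\xi_k^{1/2}),
\end{equation}
and in both cases
\[
S_{k+1}\leq e^{-\mu_1}S_k+C\ep_k\xi_k^{1/2},\qquad\ep_{k+1}\leq e^{-\mu_1}\ep_k+nS_k+Cg_k+C\ep_k\xi_k^{1/2}.
\]
Choose $\eta>0$ with $e^{-\mu_1}+\eta n<\lambda'$. The quantity $Z_k=S_k+\eta\ep_k$ is comparable to $\ep_k$. If $\xi_k$ is below a fixed threshold, then
\begin{equation}\label{Z}
Z_{k+1}\leq\lambda'Z_k+C_1g_k .
\end{equation}

\textbf{Second step: the cone.} Let $L=C_1/(\lambda-\lambda')$, and call $k$ \emph{slow} if $Z_k<Lg_k$. If $k$ is not slow, \eqref{Z} gives $Z_{k+1}\leq\lambda Z_k$.

If $k$ is slow, then $g_k>0$. For a small threshold, this means that we are in the critical case with $b_k<1=b_*$. By \eqref{b1} and \eqref{bk},
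\begin{equation}\label{slow}
b_{k+1}-b_k=\Big(\frac M{\sigma_NI}+O(\xi_k^{1/2})\Big)g_k>0 .
\end{equation}
The function $g$ is $C^1$ and $g'(1)=0$. So $g_{k+1}\geq\lambda g_k$ if the threshold is small. Then \eqref{Z} gives $Z_{k+1}<\lambda Lg_k\leq Lg_{k+1}$, and $k+1$ is slow too.

Let $k_0\leq\infty$ be the first slow index. As long as the threshold is not exceeded, we have
\begin{equation}\label{phases}
\begin{aligned}
&\ep_k\leq C\lambda^k\ep_0,\quad|b_k-b_0|\leq C\ep_0&&\text{for }k\leq k_0,\\
&b_{k_0}\leq b_k<1,\quad\ep_k\leq Cg_k\leq Cg_{k_0}&&\text{for }k\geq k_0 .
\end{aligned}
\end{equation}
Hence $\xi_k\leq C\xi_0$. By induction, the threshold is never exceeded if $\xi_0$ is small.

\textbf{Last step.} If $k_0=\infty$, then $|b_{k+1}-b_k|\leq C\ep_k\leq C\lambda^k$. So $b_k$ tends to some $b$ with $g(b)=0$, and $d_b(\rho(t))=O(\lambda^t)$ by Lemma \ref{growth}.

If $k_0<\infty$, then \eqref{slow} and \eqref{phases} show that $s_k=1-b_k$ decreases to $0$ for $k\ge k_0$, and that $\xi_k\to0$. Since $\Theta'(1)=-M/\sigma_N$,
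\[
g(1-s)=\int_{1-s<r<1}R\sim\frac{\sigma_N}{p+1}\Big(\frac M{p\sigma_N}\Big)^ps^{p+1}\qquad\text{as }s\to0^+ .
\]
Therefore
\[
s_{k+1}=s_k-(\gamma_0+o(1))s_k^{p+1},\qquad\gamma_0=\frac M{(p+1)I}\Big(\frac M{p\sigma_N}\Big)^p .
\]
It follows that $s_{k+1}^{-p}-s_k^{-p}\to p\gamma_0$, and so $k^{1/p}s_k\to(p\gamma_0)^{-1/p}=K_N$. Finally, uniformly for $t\in[k,k+1]$ and $y\in\Db$,
\[
\rho(t)=R_{b_k}+O(g_k)=R-s_k\nabla\cdot(yR)+o(s_k).\qedhere
\]
\end{proof}

\subsection{Exact exponential asymptotics}

\begin{lem}\label{expo}
Assume that $d_{b_*}(\rho(t))$ decays exponentially. Then either it decays faster than every exponential, or \eqref{exact} holds with $b=b_*$, for an eigenvalue $\mu>0$ and an eigenfunction $\varphi\neq0$.
\end{lem}

\begin{proof}
Take $b=b_*$ in Section 4, so that $g=0$, and write $\ep(t)=d_{b_*}(\rho(t))$. Let $\mu>0$ be the supremum of the $\nu$ such that $\ep(t)=O(e^{-\nu t})$, and assume that $\mu<\infty$. Choose $\nu\in(\mu,\frac32\mu)$ such that $(\mu,\nu]$ contains no eigenvalue.

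By Lemma \ref{modes}, $z_j'+\mu_jz_j=O(e^{-\nu t})$. Since $|z_j|\leq C_j\ep(t)$, integration gives
\[
z_j(t)=a_je^{-\mu t}+O(e^{-\nu t}),\qquad\text{with }a_j=0\text{ unless }\mu_j=\mu .
\]
Iterating Lemma \ref{smooth} with $\vartheta<e^{-\nu}$, and using Lemma \ref{growth}, we obtain for large $t$
\[
\ep(t)\leq C\sum_j|a_j|\,e^{-\mu t}+Ce^{-\nu t}.
\]
By the definition of $\mu$, some $a_j$ is nonzero, so $\mu$ is an eigenvalue. By Lemma \ref{compact}, $e^{\mu t}f(t)$ is relatively compact in $C(\Db)$ as $t\to\infty$. Each limit point $\varphi$ lies in $X$ and satisfies $\int\varphi\psi_j=a_j$ for all $j$. Hence $\varphi=\sum a_j\varphi_j$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
By Proposition \ref{approach}, the solution is global and Lemma \ref{dich} applies after a shift in time. In the exponential case, we apply Lemma \ref{expo} with $b_*$ equal to the limit $b$. This proves Theorem \ref{T2}.

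For Theorem \ref{T1}, it remains to exclude decay faster than every exponential when $\rho_0\neq R_b$. We use the classical method of Dirichlet quotients \cite{Gh}. Since $R_b$ is bounded below and $\rho$ is bounded, for all $t\geq0$ we have
\[
J=\omega\nabla(f/\omega-Gf)-E,\qquad E=(\rho^q-\omega-qR_b^{q-1}f)\nabla\Theta_b+(\rho^q-\omega)\nabla Gf,
\]
with $\|E\|_2\leq C\|f\|_\infty\|f\|_2$. Thus $z_j'=-\mu_jz_j+E_j$, where $E_j=\int E\cdot\nabla\psi_j$. By Bessel's inequality and the coercivity of $Q$ on $X$,
\[
\sum E_j^2\leq C\|f\|_\infty^2\,Q(f),\qquad Q(f)=\sum\mu_jz_j^2,\qquad\|f\|_*^2=\sum z_j^2 .
\]
As long as $f\neq0$, the quotient $\Lambda=Q(f)/\|f\|_*^2$ is absolutely continuous, and
\[
\tfrac12\|f\|_*^2\,\Lambda'=-\sum(\mu_j-\Lambda)^2z_j^2+\sum(\mu_j-\Lambda)z_jE_j\leq\tfrac14\sum E_j^2 .
\]
So $\Lambda'\leq C\|f\|_\infty^2\Lambda$, and $\Lambda$ is bounded by \eqref{rate}. Then $\frac d{dt}\|f\|_*^2\geq-C\|f\|_*^2$. Hence $f(t)$ is never zero, and $\|f(t)\|_*\geq e^{-Ct}\|f(0)\|_*$.
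\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{T3} i)]
Call $b_*$ the given value of $b$. Let $\tau\in[-1,1]$ in the critical case, and $\tau=0$ otherwise. By \eqref{EL}, $\varphi_1+\tau\varphi_0=\omega\zeta_\tau$, where $\zeta_\tau\in C(\Db)$ is affine in $\tau$. For small $s>0$, let $\rho_0^\tau$ be the multiple of $\beta(\Theta_{b_*}+s\zeta_\tau)$ that has mass $m$. The multiplier is $1+o(s)$. So, uniformly in $\tau$,
\[
\rho_0^\tau=R_{b_*}+s(\varphi_1+\tau\varphi_0)+o(s)\ \text{ in }C(\Db),\qquad d_{b_*}(\rho_0^\tau)\leq Cs .
\]
We claim that, for some $\tau$, a solution starting from $\rho_0^\tau$ satisfies
\begin{equation}\label{claim}
d_{b_*}(\rho(t))\leq Cs\lambda^t\quad\text{for all }t\geq0,
\end{equation}
with $C$ independent of $s$. In the subcritical case this follows from \eqref{phases} and Lemma \ref{growth}.

In the critical case we use a shooting argument. For any solution starting from $\rho_0^\tau$, we have $b_0=b_*+\tau s+o(s)$. For $k\leq k_0$, \eqref{phases} gives $g_k\leq C\min(s^2,s\lambda^k)$. So $|b_k-b_0|\leq Cs^{3/2}$ for $k\le k_0$, by \eqref{bk}. Recall that $b_k<1\le b_*$ for slow $k$. It follows that, for $\tau=\pm1$, every solution satisfies $\pm(b_k-b_*)>0$ for all $k$. Equivalently,
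\[
\pm\int_D(\rho(k)-R_{b_*})\psi_0>0 .
\]

Fix an integer $K\ge1$. By Lemma \ref{exist}, for small $h>0$ the solutions of $(P_h)$ with data $\rho_0^\tau$, $\tau\in[-1,1]$, exist up to time $K$. For $\tau=\pm1$ they satisfy the same strict inequalities at $k=K$. By continuity, the integral at time $K$ vanishes for some $\tau$. Letting $h\to0$, we get a solution of $(PKS_q)$, starting from some $\rho_0^\tau$, with $b_K=b_*$.

For this solution $K$ is not slow, so $k_0>K$. Summing \eqref{bk} from $k$ to $K-1$ gives $\xi_k\leq Cs\lambda^k$ for $k\leq K$. Letting $K\to\infty$, and using Lemmas \ref{exist} and \ref{growth}, we obtain \eqref{claim}.

Now take $b=b_*$ in Lemma \ref{modes}. By \eqref{claim},
\[
\big|(e^{\mu_1t}z_1)'\big|\leq Cs^{3/2}\big(e^{\mu_1}\lambda^{3/2}\big)^t,
\]
which is integrable by the choice of $\lambda$. Hence $e^{\mu_1t}z_1(t)$ tends to $s+o(s)\neq0$. Lemma \ref{expo} then gives \eqref{exact} with $\mu=\mu_1$.

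For radial solutions, the $z_j$ of the nonradial modes vanish. So the proof of Lemma \ref{dich} is valid with $\mr$ in place of $\mu_1$. Since $(P_h)$ preserves radial symmetry, the same construction applies to a radial eigenfunction associated with $\mr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} ii)]
By the comparison principle for \eqref{pde} \cite[Lemma 4.1]{M1}, $v=U_A-u\geq0$. In other words, $\int_{B(0,r)}(\rho(t)-R)\leq0$ for all $r$. So the limit is $R_b$ with $b=1$.

Suppose that \eqref{exact} holds. Then $\varphi$ is radial and $\int_{B(0,r)}\varphi\leq0$ for all $r$. By orthogonality and \eqref{b1},
\[
0=\int\varphi\psi_0=\int_0^1rR^{1-q}\Big(\int_{B(0,r)}\varphi\Big)dr .
\]
This forces $\varphi=0$, which is impossible.

Next, $v$ solves
\[
v_t=x^{2-q}v_{xx}+u\,\frac{U_A'^q-u_x^q}{U_A'-u_x}\,v_x+U_A'^q\,v .
\]
The quotient lies between $0$ and $(U_A')^{q-1}$. So the coefficients are bounded on compact subsets of $(0,1)$, uniformly in $t$. The strong maximum principle and Harnack's inequality give $v(k+1,\frac12)\geq C^{-1}v(k,\frac12)>0$ for $k\geq1$. Thus the convergence is not faster than every exponential either, and case i) of Theorem \ref{T2} is excluded.
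\end{proof}

\section{Appendix: proofs of the preliminary results}

\subsection{Existence and comparison}

\begin{proof}[Proof of Lemma \ref{exist}]
The Neumann heat semigroup satisfies $\|e^{t\Delta}\nabla\cdot F\|_\infty\leq Ct^{-1/2}\|F\|_\infty$, where the divergence is taken in the weak no flux sense. For $h>0$ the sensitivity is Lipschitz and vanishes on $(-\infty,0]$. So the contraction principle gives a unique maximal solution, which is nonnegative and depends continuously on the data.

For all $h\geq0$ the sensitivity is at most $\rho_+^q$. Hence Duhamel's formula bounds every solution on a time interval, and both the bound and the interval depend only on an upper bound for $\|\rho_0\|_\infty$. By \eqref{holder} and the $L^2$ energy estimate, we can pass to the limit $h\to0$ on this interval.

We repeat this from the endpoint and extract a diagonal subsequence. The successive intervals cover $[0,\infty)$, unless the limit solution is unbounded in finite time. All the assertions follow.
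\end{proof}

\begin{proof}[Proof of Lemma \ref{comp}]
Let $v=\beta(\Xi)$. The assumption on $\{\Xi=0\}$ implies that $\beta''(\Xi)$ is integrable. Thus $v^q=\beta'(\Xi)\in L^1(t_1,t_2;W^{1,1}(\Omega))$. Since $\nabla v-v^q\nabla c=\beta'(\Xi)\nabla(\Xi-c)$, the hypotheses say that $v$ is a weak supersolution (sign $+$) or subsolution (sign $-$).

Put $w=\pm(\rho-v)$ and test with $H_\delta(w)=\min(w_+/\delta,1)$. Dropping the diffusion term, we get
\[
\int_\Omega w_+(t)\leq\limsup_{\delta\to0}\int_{t_1}^t\!\int_\Omega H_\delta'(w)\,|\rho^q-v^q|\,\nabla w\cdot\nabla c .
\]
Let $A_\delta(v,w)=\int_0^wH_\delta'(s)\,|(v\pm s)_+^q-v^q|\,ds$. The integrand equals
\[
\nabla[A_\delta(v,w)]\cdot\nabla c-\mathbf 1_{\{v>0\}}\,\partial_vA_\delta\,\nabla v\cdot\nabla c .
\]
We have $|A_\delta|\leq\delta^q$, and $\nabla c$ and $\Delta c$ are bounded. So the integral of the first term tends to $0$, after an integration by parts. Where $v>0$, concavity gives $|\partial_vA_\delta|\leq v^{q-1}$, and $\partial_vA_\delta\to0$ pointwise. Since $v^{q-1}|\nabla v|$ is integrable, the integral of the second term also tends to $0$.
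\end{proof}

A first consequence is that the drift removes small densities in finite time. See \cite{ILS} for this phenomenon in viscous Hamilton-Jacobi equations.

\begin{lem}\label{vac}
Let $N\geq3$, $0<r_0<r_1<1$ and $\gamma>0$. There is $\delta>0$ with the following property. If $\rho\leq\delta$ and $\partial_rc\leq-\gamma$ on $[t_0-1,t_0]\times\{r_0\leq r\leq1\}$, then $\rho(t_0)=0$ for $r\geq r_1$.
\end{lem}

\begin{proof}
Take $\Xi=s\,(r_1+2(t_0-t)-r)$ and $\delta=\beta(s(r_1-r_0))$, with $0<s\leq\gamma/2$. The initial and boundary conditions of Lemma \ref{comp} hold with the sign $+$. We have $\Xi\leq3s$, $\Delta\Xi\leq0$ and $\nabla\Xi\cdot\nabla(\Xi-c)\leq-s\gamma/2$. Since $\beta''(\Xi)/\beta'(\Xi)=(p-1)/\Xi$, the left side of \eqref{super} is at least
\[
\beta'(\Xi)\big(-2s-\delta+(p-1)\gamma/6\big).
\]
This is nonnegative for small $s$.
\end{proof}

\subsection{Two criteria for boundedness}

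In this subsection $m\leq M$.

\begin{lem}\label{epsreg}
There is $m_0=m_0(N)>0$ with the following property. Let $y_0\in\Db$, $0<\sigma\leq1$ and $\sigma^2<t_0<T$. If $\int_{B(y_0,\sigma)\cap D}\rho(t)\leq m_0$ on $[t_0-\sigma^2,t_0]$, then $\rho(t_0,y_0)\leq(4/\sigma)^N$.
\end{lem}

\begin{proof}
Let $(t_1,y_1)$ maximize $\big(\sigma-\max(|y-y_0|,\sqrt{t_0-t})\big)\rho^{1/N}$ on $\overline{P_\sigma}$. If the conclusion fails, this maximum exceeds $4$. Put $\ell=\rho(t_1,y_1)^{-1/N}$. Then $\rho\leq2^N\ell^{-N}$ on the backward cylinder of radius $2\ell$ at $(t_1,y_1)$.

On the cylinder of radius $\ell$, this bound and the bound on the mass give $|\nabla c|\leq C\ell^{1-N}$. Hence $\ell\,|\rho^q\nabla c|\leq C\ell^{-N}$ there. By \eqref{holder}, $\rho(t_1)\geq\ell^{-N}/2$ on $B(y_1,\ell/C)\cap D$. The mass of this set is bounded below by a constant depending only on $N$, which is a contradiction for small $m_0$.
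\end{proof}

The second criterion uses symmetrization, a method applied to chemotaxis by J.I. D\'\i az and T. Nagai \cite{DN}. Because of the no flux condition, we use it only for level sets that avoid $\partial D$.

\begin{lem}\label{sym}
Let $N\geq3$ and $C_N=2^NR(0)|D|/(NM)$. Let $0<t_1<T\leq\infty$, and assume that $\rho\leq K$ on $[t_1,T)\times\partial D$. If $K=0$, or if $C_NK^q(T-t_1)\leq\log2$, then $\rho$ is bounded on $[t_1,T)\times D$.
\end{lem}

\begin{proof}
Choose $b_0$ with $|D|b_0^{-N}\leq M/\|\rho(t_1)\|_\infty$, and set
\[
\delta=\frac{K|D|}{Mb_0^N},\qquad b(t)=b_0e^{C_NK^q(t-t_1)}\leq2b_0,\qquad\bar\rho=(1+\delta)R_{b(t)},
\]
\[
\Phi(t,k)=\int_D(\rho-k)_+,\qquad\bar\Phi(t,k)=\int_{\R^N}(\bar\rho-k)_+ .
\]
It suffices to show that $\Phi\leq\bar\Phi$ for $k\geq K$. We have $\bar\Phi\geq(1+\delta)M-k|D|b_0^{-N}$, and by convexity $\Phi(t_1,k)\leq M(1-k/\|\rho(t_1)\|_\infty)_+$. So the inequality holds for $k=K$ and for $t=t_1$.

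Fix $t_2\in(t_1,T)$ and $L>\sup_{[t_1,t_2]\times D}\rho^q$. Suppose that $e^{-Lt}(\Phi-\bar\Phi)$ has a positive maximum on $[t_1,t_2]\times[K,\infty)$. Any maximum point $(t_0,k_0)$ satisfies $t_0>t_1$ and $K<k_0<\max\rho(t_0)$. Comparing one-sided derivatives in $k$, we find
\[
|\{\rho(t_0)>k_0\}|=|\{\rho(t_0)\geq k_0\}|=|V|>0,\qquad V=\{\bar\rho(t_0)>k_0\}.
\]
In particular $V$ is a nonempty ball, and $\bar\Phi$ is smooth near $(t_0,k_0)$.

Let $\phi_h$ be a mollification of $s\mapsto s_+$ at scale $h$, and $\Phi^h=\int_D\phi_h(\rho-k)$. Along a subsequence $h\to0$, maximum points of $e^{-Lt}(\Phi^h-\bar\Phi)$ converge to such a point $(t_0,k_0)$. At these points,
\[
\int\phi_h''(\rho-k)\leq\bar\Phi_{kk},\qquad\Phi_t^h\geq\bar\Phi_t+L(\Phi^h-\bar\Phi).
\]
For small $h$, the function $\phi_h'(\rho-k)$ has compact support in $D$. So $\Phi^h$ is $C^1$ in $t$, and
\[
\Phi_t^h=-\int\phi_h''(\rho-k)|\nabla\rho|^2+\int\rho\int_0^\rho\phi_h''(s-k)s^q\,ds .
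\]
The Cauchy-Schwarz inequality and the isoperimetric Sobolev inequality give
\[
\bar\Phi_{kk}\int\phi_h''(\rho-k)|\nabla\rho|^2\geq\Big(\int|\nabla\phi_h'(\rho-k)|\Big)^2\geq\Big(N|D|^{1/N}\|\phi_h'(\rho-k)\|_{\frac N{N-1}}\Big)^2 .
\]
The right side tends to $|\partial V|^2$. In the limit we obtain, at $(t_0,k_0)$,
\[
\bar\Phi_t+L(\Phi-\bar\Phi)\leq-\frac{|\partial V|^2}{\bar\Phi_{kk}}+k_0^q\Big(\Phi-\bar\Phi+\int_V\bar\rho\Big).
\]
The identities $b\,\partial_bR_b=\nabla\cdot(yR_b)$ and $\nabla R_b=R_b^q\nabla\Theta_b$ give
\[
\bar\Phi_t=NC_NK^qk_0|V|,\qquad\frac{|\partial V|^2}{\bar\Phi_{kk}}=\int_{\partial V}|\nabla\bar\rho|=(1+\delta)^{-q}k_0^q\int_V\bar\rho .
\]
Since $L>k_0^q$ and $\Phi>\bar\Phi$, we conclude that
\[
NC_NK^qk_0|V|<\big(1-(1+\delta)^{-q}\big)k_0^q\int_V\bar\rho\leq\delta k_0^q(2b_0)^NR(0)|V|=NC_NKk_0^q|V| .
\]
This is impossible, because $0\le K<k_0$.
\end{proof}

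\subsection{Lyapunov functional and steady states}

For $N\geq3$, let $\Gamma$ be the Newtonian kernel and $W(\rho)=\iint\Gamma(x-y)\rho(x)\rho(y)$. We use the sharp inequality of A. Blanchet, J.A. Carrillo and P. Lauren\c cot \cite[Section 3]{BCL}, for which $R$ is an extremal. In our normalization (see also \cite[Section 1.3.4]{M2}) it reads
\begin{equation}\label{hls}
\frac12W(\rho)\leq\frac p{2-q}\Big(\frac{\|\rho\|_1}M\Big)^q\int\rho^{2-q}\qquad\text{for }0\le\rho\in L^1\cap L^{2-q}(\R^N).
\end{equation}
For $N=2$, the logarithmic Hardy-Littlewood-Sobolev inequality \cite{CL} gives $\frac12\int\rho G\rho\leq\frac m{8\pi}\int\rho\log\rho+C(m)$. Define
\[
\mathcal F[\rho]=\frac p{2-q}\int_D\rho^{2-q}-\frac12\int_D\rho G\rho,
\]
with the first term replaced by $\int\rho\log\rho$ if $N=2$. In the range of Proposition \ref{approach}, $\mathcal F$ is bounded below. For $m<M$ its sublevel sets are uniformly integrable.

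Test the equation with $\int_0^\rho(s+h)^{-q}ds-c$. The dissipation term is
\[
\int\frac{|J|^2}{(\rho+h)^q}-\int\Big(1-\frac{\rho^q}{(\rho+h)^q}\Big)J\cdot\nabla c .
\]
Since $J=0$ a.e. on $\{\rho=0\}$, letting $h\to0$ gives
\[
\mathcal F[\rho(t)]+\int_0^t\!\int_{\{\rho>0\}}\frac{|J|^2}{\rho^q}=\mathcal F[\rho_0].
\]
As $\int\rho^q$ is bounded in terms of the mass, we deduce that
\begin{equation}\label{diss}
\int_0^T\|J(t)\|_1^2\,dt<\infty .
\end{equation}

The next lemma is a version in the ball of the concentration property in \cite{BCL}.

\begin{lem}\label{conc}
Let $N\geq3$ and $E\in\R$. There is $r_E<1$ with the following property. If $\rho_i\geq0$ have mass $M$, $\mathcal F[\rho_i]\leq E$ and $\|\rho_i\|_{2-q}\to\infty$, then a subsequence converges weakly to a Dirac mass $M\delta_z$ with $|z|\leq r_E$.
\end{lem}

\begin{proof}
Fix $h>0$ and $\delta\in(0,1)$. Let $m_i$ be the largest mass of $\rho_i$ in a cube of side $h$. Apply \eqref{hls} in each cube of a grid of side $h$, and average over the translations of the grid. Two points at distance at most $\delta h/N$ lie in the same cube with probability at least $1-\delta$. Hence
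\[
\frac12W(\rho_i)\leq\frac1{1-\delta}\,\frac p{2-q}\Big(\frac{m_i}M\Big)^q\int\rho_i^{2-q}+C(h,\delta).
\]
Since $G\leq\Gamma$ and $\delta$ is arbitrary, the bound on $\mathcal F$ forces $m_i\to M$. As $h$ is arbitrary, a subsequence converges to $M\delta_z$ for some $z\in\Db$.

By \eqref{hls} we also have $\iint(\Gamma-G)\rho_i\rho_i\leq2E$. The kernel $\Gamma-G$ is a positive multiple of $(1-2x\cdot y+|x|^2|y|^2)^{1-N/2}$. By lower semicontinuity, $(1-|z|^2)^{2-N}\leq CE$.
\end{proof}

\begin{lem}\label{stat}
Let $\rho\in C(\Db)$ be nonnegative, with mass $m\in(0,M]$ and $\nabla\rho=\rho^q\nabla G\rho$. Then $\rho=R_b$ for some $b>0$.
\end{lem}

\begin{proof}
We first show that $\rho=\beta(c+k)$ for a constant $k$, where $c=G\rho$. For $N=2$ this is clear. Let $N\geq3$ and $\theta=p\rho^{1-q}$. Then $\theta-c$ is constant on each component of $\{\rho>0\}\subset\Db$. If a component meets $\partial D$, its constant is positive. That component is then closed, so it is all of $\Db$.

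Otherwise, let $\rho_i$ and $\theta_i$ be the restrictions of $\rho$ and $\theta$ to one component, extended by $0$. The function $\theta_i$ is Lipschitz, and $\int|\nabla\theta_i|^2=\int\nabla c\cdot\nabla\theta_i=\int\rho_i\theta_i$. Moreover $\int\rho_i\theta_i\leq W(\rho_i)^{1/2}\|\nabla\theta_i\|_2$. Hence
\[
p\int\rho_i^{2-q}=\int\rho_i\theta_i\leq W(\rho_i).
\]
By \eqref{hls} and Bernoulli's inequality,
\[
\int\rho_i\geq\Big(1-\frac1N\Big)^{N/2}M>\frac M2 .
\]
So there is only one component. On it, $\theta=c+k$ with $k\leq0$. Outside its closure, $c$ is harmonic with boundary values $0$ or $-k$, so $c+k\leq0$ there. Thus $\rho=\beta(c+k)$ in this case too.

Now $c$ is a positive solution of $-\Delta c=\beta(c+k)$ in $D$, it vanishes on $\partial D$, and $\beta\in C^1$. By the theorem of B. Gidas, W.-M. Ni and L. Nirenberg \cite{GNN}, $c$ is radial. Uniqueness for the radial initial value problem gives $c+k=\Theta_b$ for some $b$.
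\end{proof}

\begin{proof}[Proof of Proposition \ref{approach}]
\textbf{First step: $T=\infty$.} If $m<M$, the family $\rho(t)$ is uniformly integrable. So $\rho$ is bounded, by Lemma \ref{epsreg}.

Let $m=M$. There is $\sigma>0$ such that $\int_{\{r>1-\sigma\}}\rho(t)\leq m_0$ for all $t<T$. Indeed, a sequence of counterexamples with $\sigma\to0$ would be unbounded in $L^{2-q}$, and would then contradict Lemma \ref{conc}. By Lemma \ref{epsreg}, $\rho$ is bounded on $\partial D$ up to time $T$. If $T$ were finite, Lemma \ref{sym} with $t_1$ close to $T$ would show that $\rho$ is bounded, contradicting Lemma \ref{exist}.

\textbf{Second step: $\rho(t_i)$ is uniformly integrable for some $t_i\to\infty$.} If not, then $m=M$ and $\|\rho(t)\|_{2-q}\to\infty$. By Lemma \ref{conc}, all weak limit points of $\rho(t)$ have the form $M\delta_z$ with $|z|\leq r_E$.

Let $r_0\in(r_E,1)$. By Lemma \ref{epsreg} and \eqref{holder}, $\rho(t)\to0$ uniformly on $\{r\geq r_0\}$. As this holds for every such $r_0$, each sequence of times tending to infinity has a subsequence along which $\nabla c$ converges uniformly on $\{r\geq r_0\}$ to some $M\nabla G(\cdot,z)$, $|z|\le r_E$. By Hopf's lemma, if $r_0$ is close to $1$, then $\partial_rc\leq-\gamma<0$ on this set for large $t$.

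Lemma \ref{vac} now gives $\rho=0$ on $\partial D$ for large $t$. By Lemma \ref{sym} with $K=0$, $\rho$ is bounded, a contradiction.

\textbf{Last step.} By \eqref{diss}, $\int_{t_i-3}^{t_i}\|J\|_1\to0$. Testing the equation with cutoff functions, we find $\sigma>0$ such that, for large $i$, every ball of radius $\sigma$ has mass at most $m_0$ throughout $[t_i-3,t_i]$. By Lemma \ref{epsreg} and \eqref{holder}, a subsequence of $\rho(t_i+\cdot)$ converges uniformly on $[-1,0]\times\Db$. The limit has zero flux, so it does not depend on time. By Lemma \ref{stat} it is some $R_b$, and $m(b)=m$.

If $N=2$ or $b\leq1$, uniform convergence implies $d_b(\rho(t_i))\to0$. If $N\geq3$ and $b>1$, it implies $p\rho(t_i)^{1-q}\to(\Theta_b)_+$ uniformly. In addition, for any $r_1\in(1/b,1)$, Lemma \ref{vac} gives $\rho(t_i)=0$ on $\{r\geq r_1\}$ for large $i$. Together, these two facts yield $d_b(\rho(t_i))\to0$.
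\end{proof}

\end{document}
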